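\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\allowdisplaybreaks

\newcommand{\qed}{\hfill $\Box$}
\newcommand{\pf}{\noindent {\bf Proof.} }
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{A sharp bound and an asymptotic solution for the Kleitman--West problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{edge boundary} $b(\F)$ of a $k$-graph $\F$ on $n$ vertices is the number of pairs of $k$-sets $A\in\F$, $A'\notin\F$ with $|A\cap A'|=k-1$. The Kleitman--West problem asks for the least edge boundary of a $k$-graph of given size. We prove, for all $n>k\geq 1$ and real $x>k-1$, that
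\[
|\F|=\binom{x}{k}\geq\frac12\binom nk\qquad\mbox{implies}\qquad b(\F)\geq k(n-x)\binom xk .
\]
So a clique containing at least half of all $k$-sets is exactly optimal, and so is its complement. This settles the continuous form of the problem for every $k$. For each fixed $k$ we also determine the least edge boundary up to a factor $1+o(1)$, uniformly over all sizes.
\end{abstract}

\section{Introduction}

Write $[n]=\{1,\ldots,n\}$, write $[a,b]$ for an interval of integers when $a,b$ are vertices, and let $\binom{V}{k}$ be the family of $k$-subsets of a set $V$. A \emph{$k$-graph} on $[n]$ is a family $\F\subseteq\binom{[n]}k$, and its \emph{complement} is $\overline{\F}=\binom{[n]}k\setminus\F$. The \emph{link} of a vertex $v$ is the $(k-1)$-graph $N_\F(v)=\{A\setminus\{v\}: v\in A\in\F\}$ on $[n]\setminus\{v\}$. The \emph{degree} of $v$ is $d(v)=|N_\F(v)|$.

Two $k$-sets are \emph{adjacent} if they have exactly $k-1$ common vertices. This defines the Johnson graph $J(n,k)$ on $\binom{[n]}k$, which is $k(n-k)$-regular. Let $p(\F)$ be the number of adjacent pairs inside $\F$, and let $b(\F)$ be the number of adjacent pairs with exactly one member in $\F$. Then $b(\F)=b(\overline\F)$ and
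\begin{align}\label{regular}
2p(\F)+b(\F)=k(n-k)|\F|.
\end{align}
The sum of the squared codegrees of all $(k-1)$-sets is $2p(\F)+k|\F|$. Hence, for a given size, minimizing $b(\F)$ is the same as maximizing this sum. Put
\[
b(n,k,m):=\min\Big\{b(\F): \F\subseteq\binom{[n]}k,\ |\F|=m\Big\}.
\]

\begin{problem}[Kleitman and West, see \cite{H91,H04}]\label{KW}
Determine $b(n,k,m)$.
\end{problem}

The basic candidates are the clique $\binom{[x]}k$ and its complement, which is a union of $n-x$ full stars. Both have edge boundary $k(n-x)\binom xk$. We interpolate between these values. For real $0\leq m\leq\binom nk$, let $x\in(k-1,n]$ be the real number with $\binom xk=\max\{m,\binom nk-m\}$, and define
\begin{align}\label{defB}
B_{n,k}(m):=k(n-x)\binom xk .
\end{align}
The limiting shape of this function is
\begin{align}\label{defPsi}
\Psi_k(a):=k\,a_*\big(1-a_*^{1/k}\big),\qquad\mbox{where } 0\leq a\leq 1\mbox{ and } a_*=\max\{a,1-a\}.
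\end{align}
We also set $\Psi_0:=0$. Our main result holds for all values of the parameters.

\begin{theorem}\label{main}
Let $n>k\geq1$ be integers and let $\F$ be a $k$-graph on $[n]$. Then
\[
b(\F)\geq B_{n,k}(|\F|).
\]
For $k\geq2$, equality holds if and only if $\F$ or $\overline\F$ equals $\binom Vk$ for some $V\subseteq[n]$ with $\binom{|V|}k\geq\frac12\binom nk$.
\end{theorem}

Letting $n$ tend to infinity solves the continuous form of Problem \ref{KW}.

\begin{corollary}\label{cont}
Let $k\geq 2$ and let $W:[0,1]^k\to[0,1]$ be symmetric and measurable, with integral $\rho$. For $y\in[0,1]^{k-1}$ put $d_W(y)=\int_0^1W(y,z)\,dz$. Then
\[
\int d_W^2\leq
\begin{cases}
\rho^{1+1/k}, & \rho\geq 1/2,\\
(1-\rho)^{1+1/k}+2\rho-1, & \rho\leq 1/2.
\end{cases}
\]
The first bound is attained by the indicator of a cube $[0,t]^k$, and the second by the indicator of the complement of such a cube.
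\end{corollary}

Sparse $k$-graphs behave differently, and the answer changes with the order of magnitude of $m$. Theorem \ref{main}, applied in lower uniformities, handles them as well. Throughout the paper we write
\[
\ell:=n-k,\qquad N_j:=\binom{\ell+j}{j},\qquad B_j:=B_{\ell+j,j}.
\]

\begin{theorem}\label{asym}
Fix $k\geq2$ and let $n\to\infty$. Given $1\leq m\leq\frac12\binom nk$, let $j\in\{0,\ldots,k\}$ satisfy $\ell^{j-1/2}\leq m<\ell^{j+1/2}$, and let $a$ be the fractional part of $m/N_j$. Then, uniformly in $m$,
\[
b(n,k,m)=(1+o(1))\,\ell\,\big((k-j)m+\Psi_j(a)N_j\big).
\]
\end{theorem}

\begin{theorem}\label{sparse}
For every $k\geq3$ there is a constant $C$ with the following property. If $2\leq j<k<n$ and $C\ell^{j-1}\leq m\leq N_j$, then
\[
b(n,k,m)\geq(k-j)\ell m+B_j(m).
\]
Equality holds whenever $\max\{m,N_j-m\}=\binom xj$ for an integer $x$.
\end{theorem}

Thus Problem \ref{KW} is solved asymptotically for every fixed $k$ and all $m$, and exactly at the sizes given in Theorems \ref{main} and \ref{sparse}. We do not determine the exact value of $b(n,k,m)$ at the other sizes.

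We now describe earlier work. Ahlswede and Katona \cite{AK} solved the case $k=2$: one of the quasi-clique and the quasi-star is always optimal. For $k=3$, Ahlswede and Cai \cite{AC} disproved a conjecture of Kleitman on the form of the exact solution. Harper \cite{H91} introduced the continuous problem and studied it by variational methods; see also his book \cite{H04}. As far as we know, no complete solution of the continuous problem had been given for any $k\geq3$. The spectral gap of $J(n,k)$ gives $b(\F)\geq n\rho(1-\rho)\binom nk$ for a $k$-graph of density $\rho$ (see Bey \cite{Bey}). This is tight for a single star. At $\rho=1/2$ and fixed $k$ it gives the coefficient $1/4$, whereas the true coefficient is $\Psi_k(1/2)$, which equals $0.309\ldots$ for $k=3$ and tends to $\frac12\ln2$. The logarithmic Sobolev inequality of Lee and Yau \cite{LY} gives bounds for small families, with a loss of a constant factor. A theorem of Das, Gan and Sudakov \cite{DGS} shows that the lexicographic order is optimal when $k$ is fixed, $n$ is large and $m=O(n)$.

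Our use of stable $k$-graphs follows the work of Lu and Zhang \cite{LZ} on the edge-union condition, and our proof resembles theirs in outline. They control a stable $3$-graph through an object of lower uniformity, place that object in a one-parameter family of graphs with three vertex blocks, and show that the extremum occurs at an end of the family. Here the objects of lower uniformity are the links, whose sizes determine the edge boundary of a stable $k$-graph. The three blocks consist of vertices of full degree, vertices of one intermediate degree, and isolated vertices. Two other ideas are borrowed. The reduction to three blocks adapts Mahler's argument \cite{M} of sliding a vertex of a convex polygon while keeping the area fixed. The real parameter $x$ and the induction over all links follow Lov\'asz's form \cite{L} of the Kruskal--Katona theorem and its proof by Keevash \cite{K}.

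Section 2 contains the lemmas. Theorem \ref{main} and Corollary \ref{cont} are proved in Section 3, and Theorems \ref{asym} and \ref{sparse} in Section 4.

\section{Several Technical Lemmas}

A $k$-graph $\F$ on $[n]$ is \emph{stable} if it is closed under replacing a vertex of an edge by a smaller vertex outside that edge. Equivalently, if $\{a_1<\cdots<a_k\}\in\F$ and $a_i'\leq a_i$ for all $i$, then $\{a'_1<\cdots<a'_k\}\in\F$. The first lemma is well known (see \cite{H04}), and we include its short proof.

\begin{lemma}\label{stable}
The minimum $b(n,k,m)$ is attained by a stable $k$-graph.
\end{lemma}

\pf Among the minimizers choose $\F$ with $\sum_{A\in\F}\sum_{v\in A}v$ least, and let $f$ be its indicator function. Fix $u<v$ and let $\tau$ be the transposition of $u$ and $v$. For each $A$ with $u\in A$ and $v\notin A$, replace $f(A)$ and $f(\tau A)$ by their maximum and their minimum, respectively. The only neighbour of such a set $A$ which contains $v$ but not $u$ is $\tau A$, and the contribution of the pair $\{A,\tau A\}$ to $b(\F)$ is unchanged. Pairs of sets fixed by $\tau$ are also unaffected. The other adjacent pairs form couples $\{A,A'\},\{\tau A,\tau A'\}$, and the contribution of a couple does not increase, because
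\[
|\max\{y,z\}-\max\{y',z'\}|+|\min\{y,z\}-\min\{y',z'\}|\leq|y-y'|+|z-z'|.
\]
By the choice of $\F$, the operation leaves $\F$ unchanged for all $u<v$. So $\F$ is stable. \qed

\medskip
The links give two different bounds on the edge boundary.

\begin{lemma}\label{links}
Let $k\geq2$ and let $\F$ be a $k$-graph on $[n]$. Then
\begin{align}
(k-1)\,b(\F)&=\sum_{v\in[n]}b(N_\F(v)),\label{avg}\\
b(\F)&\geq\sum_{u<v}|d(u)-d(v)|,\label{gini}
\end{align}
and equality holds in (\ref{gini}) if $\F$ is stable.
\end{lemma}

\pf A pair $\{A,A'\}$ counted by $b(\F)$ is counted on the right of (\ref{avg}) once for every $v\in A\cap A'$. For (\ref{gini}), fix $u<v$. The adjacent pairs with symmetric difference $\{u,v\}$ form a perfect matching between the $k$-sets containing $u$ but not $v$ and those containing $v$ but not $u$. The numbers of members of $\F$ on the two sides differ by $|d(u)-d(v)|$. So at least that many of these pairs are counted by $b(\F)$. If $\F$ is stable, then every counted pair has its member of $\F$ on the side of $u$, which gives equality. \qed

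\medskip
Call a continuous function $\psi:[0,1]\to[0,\infty)$ \emph{admissible} if
\begin{itemize}
\item[(i)] $\psi(0)=0$ and $\psi(a)=\psi(1-a)$ for all $a$;
\item[(ii)] $\psi$ is strictly concave;
\item[(iii)] $\psi(a)/\sqrt{a(1-a)}$ is strictly decreasing for $1/2\leq a<1$.
\end{itemize}

\begin{lemma}\label{B}
Let $n>k\geq1$ and $N=\binom nk$. Then $a\mapsto B_{n,k}(aN)$ is admissible. Moreover, for $0\leq a\leq1$,
\begin{align}
(n-k+1)N\,\Psi_k(a)&\leq B_{n,k}(aN)\leq nN\,\Psi_k(a),\label{BPsi}\\
\tfrac12\min\{a,1-a\}&\leq\Psi_k(a)\leq\min\{a,1-a\}.\label{Psi}
\end{align}
\end{lemma}

\pf Continuity and (i) are clear. For $N/2\leq M\leq N$, define $x=x(M)$ by $\binom xk=M$, and let $H(x)=\sum_{i=0}^{k-1}1/(x-i)$. Since $dM/dx=MH(x)$, on this interval we have
\begin{align}\label{deriv}
B_{n,k}'(M)=k\Big(n-x-\frac1{H(x)}\Big).
\end{align}
Both $x$ and $1/H(x)$ increase with $M$, so this derivative is strictly decreasing. At $M=N/2$,
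\[
2=\prod_{i=0}^{k-1}\Big(1+\frac{n-x}{x-i}\Big)\geq1+(n-x)H(x).
\]
Hence the right derivative at $N/2$ is at most $0$. Together with the symmetry, this proves (ii).

The function $\binom xk$ is convex and increasing for $x\geq k-1$. So $n-x(M)$ is convex in $M$. It vanishes at $M=N$, and therefore $(n-x)/(N-M)$ is positive and non-increasing for $N/2\leq M<N$. Now (iii) follows from
\[
\frac{B_{n,k}(M)}{\sqrt{M(N-M)}}=k\sqrt{M(N-M)}\cdot\frac{n-x}{N-M}.
\]

If $\binom xk=a_*N$, then $a_*=\prod_{i=0}^{k-1}\big(1-\frac{n-x}{n-i}\big)$, and all factors are positive. Thus
\[
\frac{n-x}{n}\leq1-a_*^{1/k}\leq\frac{n-x}{n-k+1},
\]
which is (\ref{BPsi}). Finally, $1-a_*\leq k(1-a_*^{1/k})\leq-\ln a_*\leq(1-a_*)/a_*$ gives (\ref{Psi}). \qed

\medskip
For a random variable $X$, put $g(X):=\frac12\E|X-X'|$, where $X'$ is an independent copy of $X$. The next lemma is the main step. It will show that the bounds coming from (\ref{avg}) and (\ref{gini}) cannot both be small.

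\begin{lemma}\label{three}
Let $\psi$ be admissible and let $1/2\leq\rho<t<1$. Let $X$ take finitely many values in $[0,1]$, with $\E X=\rho$ and $g(X)\leq\rho(1-t)$. Then
\[
\E\psi(X)\geq t\,\psi(\rho/t).
\]
If equality holds, then either $\Prob(X=0)=1-t$, or $\rho=1/2$ and $\Prob(X=1)=1-t$.
\end{lemma}

\pf By a value of $X$ we mean one taken with positive probability. Call a value \emph{inner} if it lies in $(0,1)$.

\medskip
\textbf{Claim 1.} If $X$ has at least two inner values, then there is a random variable $Y$ in $[0,1]$ with fewer inner values such that $\E Y=\E X$, $g(Y)=g(X)$ and $\E\psi(Y)<\E\psi(X)$.

\medskip
Let $y<z$ be consecutive inner values. Let $y_-$ be the largest value below $y$, or $0$ if there is none. Let $z_+$ be the smallest value above $z$, or $1$ if there is none. Put $w=\Prob(X\in\{y,z\})$, and let $c\in(y,z)$ be the mean of $X$ conditioned on this event. Write
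\[
y=c-\frac1\alpha,\qquad z=c+\frac1\beta,\qquad s=\alpha+\beta .
\]
Then $y$ and $z$ have probabilities $w\alpha/s$ and $w\beta/s$.

Keep $w,c,s$ and the rest of the distribution fixed. Let $\alpha$ and $\beta=s-\alpha$ vary subject to
\[
\alpha\geq\frac1{c-y_-},\qquad\beta\geq\frac1{z_+-c},
\]
with the two values and their probabilities given by the same formulas. Then $\alpha$ ranges over a closed interval which has the original $\alpha$ in its interior.

The two moving values keep total probability $w$ and conditional mean $c$, so $\E X$ is constant. They stay between $y_-$ and $z_+$, where the distance to any other value of $X$ is an affine function. Hence the pairs formed by a moving value and a fixed value contribute a constant to $g(X)$. The pair of moving values contributes
\[
\frac{w\alpha}s\cdot\frac{w\beta}s\Big(\frac1\alpha+\frac1\beta\Big)=\frac{w^2}s .
\]
So $g(X)$ is constant too. The contribution of the moving values to $\E\psi(X)$ is
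\begin{align}\label{persp}
\frac ws\Big(\alpha\,\psi\Big(c-\frac1\alpha\Big)+\beta\,\psi\Big(c+\frac1\beta\Big)\Big).
\end{align}
If $\alpha=(\alpha_1+\alpha_2)/2$, then $c-1/\alpha$ is the convex combination of $c-1/\alpha_1$ and $c-1/\alpha_2$ with coefficients $\alpha_1/(2\alpha)$ and $\alpha_2/(2\alpha)$. By (ii), the first term of (\ref{persp}) is therefore strictly concave in $\alpha$, and the same holds for the second. Thus (\ref{persp}) is strictly smaller at some end of the interval than at the original $\alpha$. At that end a moving value has reached $y_-$ or $z_+$, so the number of inner values has dropped. This proves Claim 1.

\medskip
By Claim 1 it suffices to treat the case where $X$ has at most one inner value, and equality can occur only in that case. So let $X\in\{0,a,1\}$, where $0<a<1$ and $\Prob(X=a)=q\geq0$. Put $a_0=\rho/t\in(1/2,1)$.

The variable $\min\{X,X'\}-XX'$ has mean $\rho-g(X)-\rho^2$, and it vanishes unless $X=X'=a$. Hence
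\begin{align}\label{area}
q^2a(1-a)=\rho(1-\rho)-g(X)\geq\rho(t-\rho)=t^2a_0(1-a_0)>0 .
\end{align}
Let $a_*=\max\{a,1-a\}$. We have $qa\leq\rho$ and $q(1-a)\leq1-\rho\leq\rho$, so $qa_*\leq\rho$. Therefore
\[
\frac{1-a_*}{a_*}=\frac{q^2a(1-a)}{(qa_*)^2}\geq\frac{t-\rho}{\rho}=\frac{1-a_0}{a_0},
\]
that is, $a_*\leq a_0$. By (i), (iii) and (\ref{area}),
\[
\E\psi(X)=q\sqrt{a(1-a)}\cdot\frac{\psi(a_*)}{\sqrt{a_*(1-a_*)}}
\geq t\sqrt{a_0(1-a_0)}\cdot\frac{\psi(a_0)}{\sqrt{a_0(1-a_0)}}=t\,\psi(a_0).
\]

Equality forces $a_*=a_0$ and $q=t$. If $a=a_0$, then $qa=\rho$, so $\Prob(X=1)=0$ and $\Prob(X=0)=1-t$. If $a=1-a_0$, then $1-\rho=\Prob(X=0)+q(1-a)=\Prob(X=0)+\rho$. So $\rho=1/2$, $\Prob(X=0)=0$ and $\Prob(X=1)=1-t$. \qed

\medskip
The last lemma splits a sparse $k$-graph into $j$-graphs. Fix $0\leq j\leq k$. For $A\in\binom{[n]}k$, let $S(A)$ be the set of the $k-j$ smallest vertices of $A$. For a $(k-j)$-set $S$, put
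\[
\F_S:=\{A\setminus S: A\in\F,\ S(A)=S\},\qquad m_S:=|\F_S|,\qquad h(S):=\max S-(k-j),
\]
where $h(\emptyset)=0$. We regard $\F_S$ as a $j$-graph on the $\ell+j$ vertices $k-j+1,\ldots,n$.

\begin{lemma}\label{split}
Every $k$-graph $\F$ on $[n]$ satisfies
\begin{align}\label{spliteq}
b(\F)\geq(k-j)\ell|\F|+\sum_S\big(b(\F_S)-2k\,h(S)\,m_S\big).
\end{align}
If $\F$ is stable and $m_S>0$, then $h(S)\leq(j+1)|\F|^{1/(j+1)}$.
\end{lemma}

\pf Both statements are trivial for $j=k$, so let $j<k$. Write an adjacent pair in $\F$ as $A$ and $A'=(A\setminus\{v\})\cup\{u\}$ with $u<v$. If $S(A')\neq S(A)$, then $u<\max S(A)$. Given $A$, there are $h(S(A))$ such vertices $u\notin A$, and at most $k$ choices for $v$. Hence
\[
p(\F)\leq\sum_S\big(p(\F_S)+k\,h(S)\,m_S\big).
\]
Applying (\ref{regular}) to $\F$ and to each $\F_S$ gives (\ref{spliteq}).

Now let $\F$ be stable, $m_S>0$ and $h=h(S)$. Then $\F$ contains $[k-j-1]\cup T$ for every $(j+1)$-subset $T$ of $[k-j,k+h]$. So $|\F|\geq\binom{h+j+1}{j+1}\geq(h/(j+1))^{j+1}$. \qed

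\section{Proof of Theorem \ref{main}}

We use induction on $k$. A $1$-graph of size $m$ has edge boundary $m(n-m)=B_{n,1}(m)$. Let $k\geq2$, and put $m=|\F|$, $N=\binom nk$ and $N'=\binom{n-1}{k-1}$. The $k$-graphs listed in the theorem clearly attain equality. Passing to the complement, we may assume that $m\geq N/2$. The case $m=N$ is trivial, so let $m=\binom xk$ with $k-1<x<n$. Suppose that
\begin{align}\label{assume}
b(\F)\leq k(n-x)m .
\end{align}
We must show that equality holds in (\ref{assume}) and that $\F$ has the stated form.

Choose $v\in[n]$ uniformly at random, and put
\[
X=\frac{d(v)}{N'},\qquad\rho=\frac mN,\qquad t=\frac xn .
\]
Then $0\leq X\leq1$ and $\E X=km/(nN')=\rho$. Also
\begin{align}\label{a0}
\frac\rho t\,N'=\frac{km}x=\binom{x-1}{k-1}<N',
\end{align}
so $1/2\leq\rho<t<1$. By (\ref{gini}) and (\ref{assume}),
\[
g(X)=\frac1{n^2N'}\sum_{u<v}|d(u)-d(v)|\leq\frac{k(n-x)m}{n^2N'}=\rho(1-t).
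\]

Let $\psi(a)=B_{n-1,k-1}(aN')$, which is admissible by Lemma \ref{B}. Since $\rho/t>1/2$, (\ref{a0}) gives $\psi(\rho/t)=(k-1)(n-x)km/x$. Now apply (\ref{avg}), the induction hypothesis for the links, and Lemma \ref{three}:
\[
(k-1)\,b(\F)=\sum_{v\in[n]}b(N_\F(v))\geq n\,\E\psi(X)\geq nt\,\psi(\rho/t)=(k-1)\,k(n-x)m .
\]
So equality holds in (\ref{assume}), and hence also in Lemma \ref{three}. There are two possibilities.

\medskip
\textbf{Case 1.} $\Prob(X=0)=1-t$.

Exactly $n-x$ vertices have degree $0$. So $x$ is an integer, and $\F$ is a family of $\binom xk$ subsets of the remaining $x$ vertices. Thus $\F$ is a clique.

\medskip
\textbf{Case 2.} $\rho=1/2$ and $\Prob(X=1)=1-t$.

Now $|\overline\F|=\binom xk$, and exactly $n-x$ vertices have degree $0$ in $\overline\F$. As in Case 1, $\overline\F$ is a clique. The theorem follows. \qed

\medskip
\noindent\textbf{Proof of Corollary \ref{cont}.} Take independent uniform points $y_1,\ldots,y_n$ of the unit interval. Given these points, put each $A\in\binom{[n]}k$ into $\F$ independently with probability $W((y_i)_{i\in A})$. With $N=\binom nk$, we have
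\[
\E\,b(\F)=k(n-k)N\int d_W(1-d_W).
\]
Disjoint $k$-sets lie in $\F$ independently, so $|\F|/N\to\rho$ in probability. By Theorem \ref{main} and (\ref{BPsi}), $b(\F)\geq(n-k)N\,\Psi_k(|\F|/N)$. Taking expectations and letting $n\to\infty$ gives $\rho-\int d_W^2\geq\Psi_k(\rho)/k$, which is the stated bound. The two examples attain it by direct computation. \qed

\section{Proofs of Theorems \ref{asym} and \ref{sparse}}

In this section $k$ is fixed, and all implied constants and rates of convergence depend only on $k$.

\medskip
\noindent\textbf{Proof of Theorem \ref{asym}.} If $j=0$, then every $\F$ of size $m$ has $2p(\F)\leq m^2=o(\ell m)$, and (\ref{regular}) gives the result. Let $j\geq1$, and write $m=(i+a)N_j$ with $i$ an integer.

The claimed main term is at least $\ell m/2$. This is clear for $j<k$. For $j=k$ it follows from (\ref{Psi}), since then $i=0$ and $a\leq1/2$. By (\ref{BPsi}) and (\ref{Psi}) we also have $B_j(aN_j)=\ell\,\Psi_j(a)N_j+O(m)$. So it suffices to prove the following two claims.

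\medskip
\textbf{Claim 1.} $b(n,k,m)\geq(k-j)\ell m+B_j(aN_j)-o(\ell m)$.

\medskip
Let $\F$ be a stable minimizer, which exists by Lemma \ref{stable}. As $m<\ell^{j+1/2}$, Lemma \ref{split} gives $h(S)=o(\ell)$ whenever $m_S>0$. By (\ref{spliteq}) and Theorem \ref{main},
\[
b(\F)\geq(k-j)\ell m+\sum_SB_j(m_S)-o(\ell m).
\]
If two of the numbers $m_S$ lie strictly between $0$ and $N_j$, move them apart, keeping their sum, until one of them reaches $0$ or $N_j$. Since $B_j$ is concave, this does not increase $\sum_SB_j(m_S)$. When no such move remains, all the numbers are $0$ or $N_j$, except possibly one, which equals $aN_j$. As $B_j(0)=B_j(N_j)=0$, Claim 1 follows.

\medskip
\textbf{Claim 2.} $b(n,k,m)\leq(k-j)\ell m+B_j(aN_j)+o(\ell m)$.

\medskip
We first find a $j$-graph $\G$ on $[k-j+1,n]$ with
\begin{align}\label{G}
|\G|=aN_j,\qquad b(\G)\leq B_j(aN_j)+j\ell N_{j-1}.
\end{align}
By taking complements, it is enough to do so when $a\geq1/2$. Write $aN_j=\binom xj$. A clique on $\lceil x\rceil$ vertices has edge boundary $B_j\big(\binom{\lceil x\rceil}j\big)\leq B_j(aN_j)$. Deleting at most $N_{j-1}$ of its edges leaves $aN_j$ edges, and each deletion raises the boundary by at most $j\ell$. This gives (\ref{G}). The error term there is $O(\ell^j)=o(\ell m)$. If $j=k$, we are done.

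Let $j<k$, and note that $i=O(\sqrt\ell)$. Put $Y=[k-j+i+1,n]$, and put $S_r=[k-j-1]\cup\{k-j+r\}$ for $0\leq r\leq i$. Consider the distinct $k$-sets
\[
S_r\cup T\quad\Big(0\leq r<i,\ T\in\binom Yj\Big)\qquad\mbox{and}\qquad S_i\cup T\quad(T\in\G,\ T\subseteq Y).
\]
They correspond to $i$ copies of the complete $j$-graph on $[k-j+1,n]$ and one copy of $\G$, from which the edges not contained in $Y$ have been discarded. Before discarding, these $i+1$ families have $m$ edges and $(j\ell m-b(\G))/2$ adjacent pairs in total. At most $(i+1)\,i\,N_{j-1}=O(im/\ell)=o(m)$ edges are discarded, and each lies in at most $j\ell$ of those pairs. Adding arbitrary $k$-sets to restore the size $m$, we obtain a $k$-graph $\F$ with
\[
2p(\F)\geq j\ell m-b(\G)-o(\ell m).
\]
Now (\ref{regular}) and (\ref{G}) give Claim 2, and the theorem is proved. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{sparse}.} If $\G$ is a $j$-graph of size $m$ on $[k-j+1,n]$, then $\{[k-j]\cup T:T\in\G\}$ has edge boundary $(k-j)\ell m+b(\G)$. Taking for $\G$ a clique or its complement, we see that the statement on equality follows from the lower bound.

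Put $\mu=m/\ell^{j-1}\geq C$. Since $m\leq N_j\leq(2\ell)^j$, a large $C$ forces $\ell$ to be large. Let $\F$ be a stable minimizer and let $S_0=[k-j]$. Then $h(S_0)=0$, and stability gives $\F_S\subseteq\F_{S_0}$ for every $S$.

\medskip
\textbf{Claim 1.} $\sum_SB_j(m_S)\geq B_j(m)+2^{-j}\mu\sum_{S\neq S_0}m_S$.

\medskip
For $j-1<x\leq\ell+j$ we have $\frac{d}{dx}\binom xj\leq(2\ell)^{j-1}$. So (\ref{deriv}) and the symmetry of $B_j$ give $B_j''\leq-(2\ell)^{1-j}$ away from $N_j/2$. At $N_j/2$ the derivative does not jump upwards. Hence $B_j(y)+2^{-j}\ell^{1-j}y^2$ is concave for $0\leq y\leq N_j$. It vanishes at $0$, so it is subadditive. Therefore
\[
\sum_SB_j(m_S)\geq B_j(m)+2^{-j}\ell^{1-j}\Big(m^2-\sum_Sm_S^2\Big).
\]
Since $\sum_Sm_S^2\leq m\,m_{S_0}$, Claim 1 follows.

\medskip
By (\ref{spliteq}), Claim 1 and Theorem \ref{main} for $\F_{S_0}$, it remains to show that every $S\neq S_0$ with $m_S>0$ satisfies
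\begin{align}\label{goal}
b(\F_S)-B_j(m_S)+2^{-j}\mu\,m_S\geq2kh\,m_S,\qquad\mbox{where }h=h(S).
\end{align}
Lemma \ref{split} gives $h=o(\ell)$. Put $\delta=1/(4j)$. We distinguish two cases.

\medskip
\textbf{Case 1.} The second smallest vertex of some $T\in\F_S$ is at least $\delta\ell$.

By stability, $\F$ contains $[k-j-1]\cup T_1\cup T_2$ whenever $T_1$ is a $2$-subset of $[k-j,k-j+h+1]$ and $T_2$ is a $(j-1)$-subset of $[k-j+h+2,\lfloor\delta\ell\rfloor]$. The last interval has at least $\delta\ell/2$ elements. Thus $m=\Omega(h^2\ell^{j-1})$, that is, $h=O(\sqrt\mu)$. For large $C$ this gives $2kh\leq2^{-j}\mu$. Since $b(\F_S)\geq B_j(m_S)$ by Theorem \ref{main}, (\ref{goal}) holds.

\medskip
\textbf{Case 2.} The second smallest vertex of every $T\in\F_S$ is less than $\delta\ell$.

Relabel the vertices of $\F_S$ as $1,\ldots,\ell+j$ in increasing order, and apply (\ref{spliteq}) to $\F_S$ with $(j,j-2)$ in place of $(k,j)$. Its edges are then grouped by their two smallest vertices, and we get
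\[
b(\F_S)\geq2\ell\,m_S-2j\delta\ell\,m_S=\tfrac32\,\ell\,m_S .
\]
By (\ref{BPsi}) and (\ref{Psi}), $B_j(m_S)\leq(\ell+j)m_S$. Hence $b(\F_S)-B_j(m_S)\geq(\ell/2-j)m_S\geq2kh\,m_S$ for large $\ell$. So (\ref{goal}) holds in this case too, and the proof is finished. \qed

\begin{thebibliography}{99}

\bibitem{AC} R. Ahlswede and N. Cai, A counterexample to Kleitman's conjecture concerning an edge-isoperimetric problem, \emph{Combin. Probab. Comput.} 8 (1999), 301--305.

\bibitem{AK} R. Ahlswede and G. O. H. Katona, Graphs with maximal number of adjacent pairs of edges, \emph{Acta Math. Acad. Sci. Hungar.} 32 (1978), 97--120.

\bibitem{Bey} C. Bey, An upper bound on the sum of squares of degrees in a hypergraph, \emph{Discrete Math.} 269 (2003), 259--263.

\bibitem{DGS} S. Das, W. Gan and B. Sudakov, The minimum number of disjoint pairs in set systems and related problems, \emph{Combinatorica} 36 (2016), 623--660.

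\bibitem{H91} L. H. Harper, On a problem of Kleitman and West, \emph{Discrete Math.} 93 (1991), 169--182.

\bibitem{H04} L. H. Harper, \emph{Global Methods for Combinatorial Isoperimetric Problems}, Cambridge University Press, 2004.

\bibitem{K} P. Keevash, Shadows and intersections: stability and new proofs, \emph{Adv. Math.} 218 (2008), 1685--1703.

\bibitem{LY} T.-Y. Lee and H.-T. Yau, Logarithmic Sobolev inequality for some models of random walks, \emph{Ann. Probab.} 26 (1998), 1855--1873.

\bibitem{L} L. Lov\'asz, \emph{Combinatorial Problems and Exercises}, North-Holland, 1979.

\bibitem{LZ} H. Lu and X. Zhang, A proof of Frankl--Kupavskii's conjecture on edge-union condition, arXiv:2206.06218.

\bibitem{M} K. Mahler, Ein Minimalproblem f\"ur konvexe Polygone, \emph{Mathematica (Zutphen) B} 7 (1939), 118--127.

\end{thebibliography}

\end{document}
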